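\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{{\sf SP}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\gen}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Fox Subgroups, Torsion and Derived Symmetric Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$th Fox subgroup $F(n,R)$ of a free group is the isolator of an explicit product $G(n,R)$ of commutator subgroups. The torsion group $F(n,R)/G(n,R)$ was known only for $n\leq 3$. We identify it for every $n$, both as a derived functor and as a limit, and resolve it into derived symmetric powers. We deduce an isolator-free description of the fourth Fox subgroup and the sharp inclusion $F(2n-2,R)\subseteq G(n,R)$. For $F$ non-cyclic of finite rank, we show that the isolator is superfluous in all degrees exactly when the lower central factors of $F/R$ are torsion-free.
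\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a free group and $R$ a normal subgroup, and let $\mathfrak f$ and $\mathfrak r$ be the ideals of $\Z[F]$ generated by $F-1$ and $R-1$. The Fox subgroup problem (\cite{Fox}, p.\,557; \cite{Birman}, Problem 13) is to identify
$$F(n,R):=F\cap(1+\mathfrak r\mathfrak f^n).$$
Put $R_i:=R\cap\gamma_i(F)$ and
\begin{equation}\label{defG}
G(n,R):=\prod[R_{t_1},\ldots,R_{t_m}],\qquad m\geq2,\quad t_1+\cdots+t_m-\max_i t_i\geq n.
\end{equation}
Yunus \cite{Yunus} and Gupta (\cite{Gupta}, Chapter III) proved that $F(n,R)$ is the isolator of $G(n,R)$ in $R$; see also \cite{Hurley}. This settles the problem up to the torsion group $F(n,R)/G(n,R)$, which we call the $n$th \emph{Fox quotient}. It is trivial for $n\leq2$.

Mikhailov and Passi \cite{MP} asked for a determination of this torsion. They found generators for $F(3,R)$ and proved that
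$$F(3,R)/G(3,R)\simeq L_1\SP^2\big(R_2/\gamma_2(R)R_3\big),$$
where $L_1\SP^2$ is the first Dold--Puppe derived functor of the symmetric square. The higher cases are posed again in Mikhailov's survey (\cite{ICM}, Section 2), which singles out $n=4$ and expects cubical functors to appear there. Hartl \cite{Hartl1,Hartl2} has studied related questions in low degrees for arbitrary groups. We know of no earlier description of $F(n,R)/G(n,R)$ for any $n\geq4$.

The aim of this paper is to treat all $n$ at once. Homological methods for the parallel problem on dimension subgroups go back to Stallings \cite{Stallings} and Sjogren \cite{Sjogren}, and all dimension quotients were recently expressed through limits in \cite{M26}. Here we forget $F$ and resolve $R$ simplicially as a group with the filtration $\{R_i\}$.

To state the results, let a \emph{filtered group} be a group $H=H_1\supseteq H_2\supseteq\cdots$ with $[H_a,H_b]\subseteq H_{a+b}$. Let $I_m=I_m(H)$ be the ideal of $\Z[H]$ spanned by the products $(x_1-1)\cdots(x_k-1)$ with $x_i\in H_{t_i}$ and $\sum t_i\geq m$. Define $G_n(H)$ by the formula (\ref{defG}), and put
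$$C_n(H):=I_n/\big(I_1I_n+(H_n-1)\big).$$
We write $L_1C_n$ for the first derived functor of $C_n$ on filtered groups (see 2.2).

Let $\cL:=\bigoplus_iR_i/R_{i+1}$ be the graded Lie ring of $R$, and $\cL_{ab}:=\cL/[\cL,\cL]$. Let $\cL(d)$ be the Lie ring generated by the groups $\cL_1,\ldots,\cL_d$, subject to those relations of $\cL$ which have degree at most $d$. Define graded abelian groups $B_d$ and $Q_d$ by the exact sequence
$$0\to B_d\to\cL(d)\to\cL\to Q_d\to0.$$
For instance, $B_1=0$, and the component of degree $i$ of $Q_1$ is $K_i:=R_i/\gamma_i(R)R_{i+1}$.

\begin{theorem}\label{main}
Let $n\geq1$.

\noindent(a) There is a natural isomorphism
$$\frac{F(n,R)}{G(n,R)}\simeq L_1C_n(R/R_n).$$
In particular, the Fox quotient depends only on the filtered nilpotent group $R/R_n$.

\noindent(b) This group is the first homology of a natural complex with a finite filtration whose factors $\Sigma_{d,k}$ are indexed by $1\leq d\leq n-2$ and $2\leq k\leq\frac{n+d}{d+1}$. We have $H_0(\Sigma_{d,k})=\SP^k(Q_d)_{n+d}$, and there is a natural exact sequence
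$$\big(B_d\otimes\SP^{k-1}(Q_d)\big)_{n+d}\hookrightarrow H_1(\Sigma_{d,k})\twoheadrightarrow L_1\SP^k(Q_d)_{n+d}.$$

\noindent(c) Let $H\twoheadrightarrow R/R_n$ range over the category of free presentations of $R/R_n$, each $H$ being filtered by preimages. Then
$$\frac{F(n,R)}{G(n,R)}\simeq\varprojlim\frac{H_n}{G_n(H)},$$
and $F(n,R)$ consists of those $w\in R_n$ whose two copies in $R*R$ are congruent modulo $G_n(R*R)$.
\end{theorem}

For $n=3$ the only factor is $\Sigma_{1,2}$, and we recover the formula of \cite{MP}. The next theorem gives generators. It covers $n=4$ for every $R$, and shows that quadratic functors suffice in that degree.

\begin{theorem}\label{gens}
(a) Suppose that $\cL_{ab}$ is free abelian in degrees less than $j$, which is always so for $j=2$. Let $n\leq2j$. Let $T$ be the quotient of $(R_j)_{ab}\otimes(R_j)_{ab}$ by the elements $x\otimes y$ with
$$x\in R_j\cap G(a,R),\qquad y\in R_j\cap R_{n-a}\qquad(0\leq a<n),$$
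where $G(0,R):=R$. Then $F(n,R)=G(n,R)W$, where $W$ consists of the products
$$[x_1,y_1]\cdots[x_l,y_l],\quad x_i,y_i\in R_j,\qquad\text{with}\quad\sum_i(x_i\otimes y_i-y_i\otimes x_i)=0\ \text{in }T.$$

\noindent(b) Put $A:=R_3/[R_2,R]R_4$ and $B:=(B_2)_3$. Then $F(4,R)/G(4,R)$ has a natural filtration with successive factors
$$A\otimes B,\qquad L_1\SP^2(A),\qquad\ker\big(\partial:{\sf Tor}(K_2,K_3)\to\SP^2(A)\big).$$
Here $\partial$ is defined as follows. If $x\in R_2$ and $y\in R_3$ represent elements of $K_2$ and $K_3$ killed by $m$, and $x^m\in\gamma_2(R)r$ with $r\in R_3$, then $\partial$ sends the torsion product $\tau_m(x,y)$ to $r\cdot y$.
\end{theorem}

We next determine the primes which occur in the Fox quotients.

\begin{theorem}\label{primes}
Let $F$ be non-cyclic of finite rank, $R\neq1$, $G=F/R$, and let $p$ be a prime. Let $c$ be the least degree with $\cL_c\neq0$. Let $j\leq\infty$ be the least degree in which $\cL_{ab}$ has $p$-torsion.

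\noindent(a) The degree $j$ is finite if and only if some $\gamma_i(G)/\gamma_{i+1}(G)$ has $p$-torsion. If $i$ is the least such index, then $j>i$.

\noindent(b) The $p$-component of $F(n,R)/G(n,R)$ is trivial for $n\leq j$, is that of $L_1\SP^2((\cL_{ab})_j)$ for $n=j+1$, and is non-trivial for every $n>j+c$.

Consequently, if the lower central factors of $G$ are torsion-free, then $F(n,R)=G(n,R)$ for all $n$. Otherwise, equality fails for all but finitely many $n$.
\end{theorem}

Finally, the two series are uniformly cofinal. The Fox subgroup $F\cap(1+(R-1)\mathfrak f^n)$ makes sense for an arbitrary subgroup $R$ of $F$, and Theorems \ref{main} and \ref{gens} hold in that generality.

\begin{theorem}\label{cofinal}
For every subgroup $R$ of $F$ and every $n\geq2$,
$$F(2n-2,R)\subseteq G(n,R).$$
For each $n\geq3$ there is a subgroup $R$ of a free group with $F(2n-3,R)\not\subseteq G(n,R)$.
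\end{theorem}

Two things are not achieved here. Outside the range of Theorem \ref{gens}, we describe the Fox quotient as a homology group and as a limit, but we give no closed list of generating words and do not compute the differentials between the $\Sigma_{d,k}$. Also, the sharpness examples in Theorem \ref{cofinal} are not shown to be normal subgroups.

The paper is organized as follows. Section 2 collects preliminaries on filtered groups and derived functors. Section 3 contains the lemmas on Fox quotients of filtered groups. Theorems 1, 2, 3 and 4 are proved in Sections 4, 5, 6 and 7 respectively.

\section{Preliminaries}

\subsection{Filtered groups}
Commutators are left-normed, and $[x,y]=x^{-1}y^{-1}xy$, so that
\begin{equation}\label{comm}
[x,y]-1=x^{-1}y^{-1}\big((x-1)(y-1)-(y-1)(x-1)\big).
\end{equation}
For a filtered group $H$, set $I_0:=\Z[H]$, $G_0(H):=H$ and
$$\Phi_n(H):=H\cap(1+I_1I_n).$$
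Since $I_aI_b\subseteq I_{a+b}$, formula (\ref{comm}) gives
\begin{equation}\label{rule}
[\Phi_a(H)\cap H_s,\ \Phi_b(H)\cap H_t]\subseteq\Phi_{\min(a+t,\,b+s)}(H).
\end{equation}
By induction on the length of a commutator, $G_n(H)\subseteq\Phi_n(H)$. Also $[H_n,H_n]\subseteq G_n(H)\subseteq H_{n+1}$. We therefore have an exact sequence of abelian groups
\begin{equation}\label{EJC}
E_n(H):=\frac{H_n}{G_n(H)}\xrightarrow{\ \theta\ }J_n(H):=\frac{I_n}{I_1I_n}\longrightarrow C_n(H)\to0,\qquad\theta(w)=w-1.
\end{equation}

Let $\gr H$ be the graded Lie ring of $H$ and $U(\gr H)$ its enveloping ring. There is a natural epimorphism $U(\gr H)\to\gr\Z[H]=\bigoplus I_m/I_{m+1}$. Call $H$ \emph{$n$-admissible} if it is a free group and, in degrees less than $n$, the group $\gr H$ is free abelian and this epimorphism is bijective. In that case the Poincar\'e--Birkhoff--Witt (PBW) theorem gives $\Phi_n(H)\subseteq H_n$, and hence
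$$\ker\theta=\Phi_n(H)/G_n(H).$$

\begin{lemma}\label{adm}
A subgroup $R$ of $F$, filtered by the $R_i$, is $n$-admissible for every $n$, and $\Phi_n(R)=F(n,R)$.
\end{lemma}
\begin{proof}
The composite $U(\cL)\to\gr\Z[R]\to\gr\Z[F]=U(\gr F)$ is induced by the inclusion $\cL\subseteq\gr F$ of Lie rings with free additive groups. It is injective by PBW. The first arrow is onto, so both arrows are injective. Injectivity of the second means that $I_m(R)=\Z[R]\cap\mathfrak f^m$.

If $Y$ is a basis of $R$, then $(R-1)\Z[F]$ is a free right $\Z[F]$-module on the elements $y-1$, $y\in Y$. Now $F(n,R)\subseteq R$, and for $w\in R$ we have $w-1=\sum(y-1)u_y$ with $u_y\in\Z[R]$. Thus $w\in F(n,R)$ if and only if every $u_y$ lies in $\Z[R]\cap\mathfrak f^n=I_n(R)$.
\end{proof}

Let $X$ be a set whose elements have weights $|x|\geq1$. The \emph{free filtered group} $P$ on $X$ is the free group on $X$ with the smallest filtration such that $x\in P_{|x|}$. Explicitly, $P_m$ is the product of the subgroups $[N_{t_1},\ldots,N_{t_k}]$ with $k\geq1$ and $\sum t_i\geq m$, where $N_t$ is the normal closure of the generators of weight $t$. By the weighted form of Magnus's theorem \cite{Lazard}, $\gr P$ and $\gr\Z[P]$ are the free Lie ring and the free associative ring on $X$. Moreover, $I_m(P)$ consists of the elements whose Magnus expansion has no term of weight less than $m$.

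We also use the Shirshov--Witt theorem (see \cite{Reut}, Chapter 2). It says that a graded subalgebra of a free Lie algebra over a field is free, on any homogeneous lift of a basis of its abelianization. In particular, commuting homogeneous elements of a free Lie algebra over a field are linearly dependent.

\subsection{Derived functors}
The functor $H\mapsto(H_1,H_2,\ldots)$, from filtered groups to sequences of sets, has the free filtered group as its left adjoint. Let $\bP=\bP(H)\to H$ be the associated cotriple resolution. It is a simplicial group, and its terms $\bP^{(q)}$ are free filtered groups. Each augmented simplicial set $\bP_i\to H_i$ has an extra degeneracy, so it is a weak equivalence. Hence $\gr\bP\to\gr H$ is a weak equivalence, and $\pi_0E_n(\bP)=E_n(H)$. We define
$$L_iC_n(H):=\pi_iC_n(\bP(H)).$$

A simplicial module is \emph{discrete} if its homotopy groups $\pi_i$, $i>0$, vanish. Recall from \cite{DP} that a weak equivalence of simplicial free modules is a homotopy equivalence, and so is preserved by every functor. For a simplicial free abelian group $V$ there is a natural exact sequence
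\begin{equation}\label{pi1}
\pi_1V\otimes\SP^{k-1}(\pi_0V)\hookrightarrow\pi_1\SP^k(V)\twoheadrightarrow L_1\SP^k(\pi_0V).
\end{equation}
The maps come from multiplication and from $V\to\pi_0V$. To check exactness, write $V\simeq V'\oplus V''$ with $V'$ discrete and $V''$ connected. Then expand $\SP^k(V'\oplus V'')$, and use that $\pi_1\SP^i(V'')=0$ for $i\geq2$.

For a positively graded Lie algebra $\cM$, let $\cM\gen d$ be the subalgebra generated by the elements of degree at most $d$. Thus $Q_d=\cL/\cL\gen d$.

\begin{lemma}\label{inv}
Let $\cN\to\cM$ be a morphism of simplicial graded Lie algebras over a subring of $\mathbb Q$, all of whose terms are free on homogeneous generators. If it is a weak equivalence in degrees at most $d$, then $\cN\gen d\to\cM\gen d$ is a weak equivalence.
\end{lemma}
\begin{proof}
The lower central factors of $\cM$ are the Lie powers of $\cM_{ab}$. In degree $i$, all of them except the first depend only on the components of $\cM_{ab}$ of smaller degree. By induction on $i$ and the five lemma, $\cN_{ab}\to\cM_{ab}$ is a weak equivalence in degrees at most $d$. The lower central factors of $\cM\gen d$ are the Lie powers of $(\cM_{ab})_{\leq d}$, and the assertion follows.
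\end{proof}

\section{Fox quotients of filtered groups}

Fix $n$. For $m\geq n$, let $E^m$, $J^m$ and $C^m$ be the images of $H_m$, $I_m$ and $I_m$ in $E_n(H)$, $J_n(H)$ and $C_n(H)$ respectively.

\begin{lemma}\label{free}
Let $H=P$ be a free filtered group, $\cM=\gr P$, and $m=n+d$ with $d\geq0$.
\begin{itemize}
\item[(i)] The map $\theta$ is injective.
\item[(ii)] $E^m/E^{m+1}=(\cM/\cM\gen d)_m$.
\item[(iii)] The group $C^m/C^{m+1}$ has a natural increasing filtration with factors $\SP^k(\cM/\cM\gen d)_m$, $k=2,3,\ldots$. The product of the classes of $x_1,\ldots,x_k$ is represented by $(x_1-1)\cdots(x_k-1)$.
\item[(iv)] $C^{2n-1}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $u\in I_1$ as $\sum_{x\in X}(x-1)u_x$. Then $u\in I_1I_n$ if and only if all $u_x\in I_n$. Also $u\in I_m$ if and only if $u_x\in I_{m-|x|}$ whenever $|x|<m$. So the terms of degree $m$ of the elements of $I_1I_n\cap I_m$ form the span of the words whose first letter has weight at most $d$. With $U=U(\cM)$, this says that
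$$J^m/J^{m+1}=(U/\cM\gen dU)_m.$$
The subring $\cM\gen d$ is free on the generators of weight at most $d$, and is additively a direct summand of $\cM$. By PBW, the above group has a natural increasing filtration with factors $\SP^k(\cM/\cM\gen d)_m$, $k\geq1$. Its first term is the image of $\cM_m$.

The group $(\cM\gen d)_m$ is spanned by the classes of commutators of total weight $m$ in generators of weight at most $d$. These commutators lie in $G_n(P)$. Consider the maps
$$\cM_m\twoheadrightarrow E^m/E^{m+1}\to J^m/J^{m+1}.$$
The first kills $(\cM\gen d)_m$, and this subgroup is exactly the kernel of the composite. This proves (ii), and shows that the second map is injective. Hence $\theta^{-1}(J^m)=E^m$ for all $m$, which gives (iii).

If $w\in P_n$ and $\theta(w)=0$, it follows that $w\in G_n(P)P_m$ for all $m$. Retracting $P$ onto the free factor generated by the letters of $w$, we may assume that all weights are at most some $b$. Then $P_{n+b}\subseteq G_n(P)$, and (i) follows.

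For (iv), take a product $(x_1-1)\cdots(x_k-1)$ with $x_i\in P_{t_i}$ and $\sum t_i\geq2n-1$. If $t_1<n$, it lies in $I_1I_n$. Otherwise $x_1\in P_n$. For $x\in P_n$ and $y\in P$, formula (\ref{comm}) gives $(x-1)(y-1)\equiv[x,y]-1$ modulo $I_1I_n$. So the product is congruent to $[x_1,\ldots,x_k]-1\in P_n-1$.
\end{proof}

From now on $\bP=\bP(R)$ and $\cM=\gr\bP$, unless stated otherwise. Put
$$\bQ_d:=\cM/\cM\gen d,\qquad\Sigma_{d,k}:=\SP^k(\bQ_d)_{n+d}\qquad(d\geq0,\ k\geq2).$$
The Lie ring $\pi_0(\cM\gen d)$ has generators and defining relations in degrees at most $d$, and agrees with $\cL$ in those degrees. So it is $\cL(d)$. Since $\cM$ is a resolution of $\cL$, we obtain
\begin{equation}\label{QB}
\pi_0\bQ_d=Q_d,\qquad\pi_1\bQ_d=B_d.
\end{equation}

As $\bQ_d$ lives in degrees greater than $d$, the term $\Sigma_{d,k}$ vanishes unless $k(d+1)\leq n+d$. For the same reason, it involves only the components of $\bQ_d$ of degree less than $n$. It is the direct sum of the products
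$$\bigotimes_i\SP^{k_i}((\bQ_d)_i),\qquad\sum_ik_i=k,\quad\sum_iik_i=n+d.$$
Call such a summand \emph{$j$-light} if $\sum_{i\geq j}k_i\leq1$.

\begin{lemma}\label{flat}
Let $\Bbbk$ be a subring of $\mathbb Q$. Suppose that $\cL_{ab}\otimes\Bbbk$ is a free $\Bbbk$-module in degrees less than $j$, where $j\leq\infty$. Then, for $d<j$, the Lie algebra $\cL\gen d\otimes\Bbbk$ is free and $\bQ_d\otimes\Bbbk$ is discrete. Every $j$-light summand becomes discrete on tensoring with $\Bbbk$. If $j=\infty$, then $\cL\otimes\Bbbk$ is free.
\end{lemma}
\begin{proof}
Let $\cN$ be the free Lie $\Bbbk$-algebra on homogeneous lifts of a basis of $(\cL_{ab}\otimes\Bbbk)_{<j}$. The map $\cN\to\cL\otimes\Bbbk$ is onto in degrees less than $j$. It is injective by the Shirshov--Witt theorem applied to $\cL\otimes\mathbb Q\subseteq\gr F\otimes\mathbb Q$. This gives the assertions on freeness.

Regard $\cN$ as a constant simplicial algebra, and lift this map to $\cN\to\cM\otimes\Bbbk$. The lift is a weak equivalence in degrees less than $j$. By Lemma \ref{inv}, for $d<j$,
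$$\bQ_d\otimes\Bbbk\simeq(\cL\otimes\Bbbk)/\cN\gen d.$$
This module is discrete, and is free in degrees less than $j$.

A non-zero $j$-light summand has a factor of degree less than $j$, because $k\geq2$. Hence $d<j$. After tensoring with $\Bbbk$, the summand is equivalent to the tensor product of a free module with at most one further discrete module. It is therefore discrete.
\end{proof}

The next two lemmas detect and construct elements of the Fox quotients.

\begin{lemma}\label{detect}
Suppose that $\cL_{ab}\otimes\Z_{(p)}$ is free in degrees less than $j<\infty$. Let $w\in R_{n+j-1}$, and suppose that its class in $\cL_{n+j-1}$ does not lie in $\cL\gen{j-1}\otimes\Z_{(p)}$. Then $w$ has non-zero image in $E_n(R)\otimes\Z_{(p)}$.
\end{lemma}
\begin{proof}
Localize at $p$, and put $E=E_n(\bP)$ and $m=n+j-1$. By Lemmas \ref{free}(ii) and \ref{flat}, $E/E^m$ is discrete. So $\pi_0E^m\to\pi_0E=E_n(R)$ is injective. A lift of $w$ to $\bP^{(0)}_m$ defines an element of $\pi_0E^m$. By hypothesis, it has non-zero image in $\pi_0(E^m/E^{m+1})=(Q_{j-1})_m$.
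\end{proof}

\begin{lemma}\label{word}
Let $x,s,r\in H_a$ and $y,s',r'\in H_b$, where $a+b\geq n$. Suppose that $x^m=sr$ and $y^m=s'r'$, and that
$$(s-1)(y-1),\quad(y-1)(r-1),\quad(s'-1)(x-1),\quad(x-1)(r'-1)$$
all lie in $I_1I_n$. Then $[x,y]^m[r,y]^{-1}[r',x]\in\Phi_n(H)$.
\end{lemma}
\begin{proof}
We work modulo $I_1I_n$. The expression $(u-1)(y-1)$ is additive in $u\in H_a$, and $(v-1)(x-1)$ is additive in $v\in H_b$. By (\ref{comm}), $[u,v]-1\equiv(u-1)(v-1)-(v-1)(u-1)$. Hence
\begin{align*}
[x,y]^m-1&\equiv(x^m-1)(y-1)-(y^m-1)(x-1)\\
&\equiv(r-1)(y-1)-(r'-1)(x-1)\\
&\equiv([r,y]-1)-([r',x]-1).\qedhere
\end{align*}
\end{proof}

\section{Proof of theorem \ref{main}}

\noindent(a) Let $H$ be any $n$-admissible group, and for the moment let $\bP=\bP(H)$. We first show that $J_n(\bP)\to J_n(H)$ is a weak equivalence.

For $i<n$, the group $I_i/I_{i+1}$ is $U(\gr\bP)_i$ for $\bP$, and $U(\gr H)_i$ for $H$. Both are filtered by symmetric powers. In degrees less than $n$, the map $\gr\bP\to\gr H$ is a weak equivalence of simplicial free abelian groups. Hence $\bP\to H$ induces a weak equivalence on $I_i/I_{i+1}$ for $i<n$, and so on $I_1/I_n$.

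For a free group, $I_1$ is a free right module over the group ring. Therefore
$$I_1I_i/I_1I_{i+1}\simeq H_{ab}\otimes I_i/I_{i+1},$$
and likewise for $\bP$. Since $H$ is free, $\pi_q(\bP_{ab})=H_{q+1}(H,\Z)=0$ for $q>0$. So $\bP\to H$ also induces a weak equivalence on $I_1/I_1I_n$. As $J_n$ is the kernel of the epimorphism $I_1/I_1I_n\to I_1/I_n$, the claim follows.

By Lemma \ref{free}(i), we have a short exact sequence of simplicial abelian groups
$$0\to E_n(\bP)\to J_n(\bP)\to C_n(\bP)\to0.$$
Its homotopy sequence ends with
$$0\to L_1C_n(H)\to E_n(H)\xrightarrow{\ \theta\ }J_n(H)\to C_n(H)\to0.$$
Thus
\begin{equation}\label{iso}
\Phi_n(H)/G_n(H)\simeq L_1C_n(H).
\end{equation}

Now let $H\to H'$ be a morphism of filtered groups which induces an isomorphism on $\gr$ in degrees less than $n$. By Lemma \ref{free}(iii) and (iv), $C_n(\bP(H))$ has a finite filtration with factors $\SP^k(\gr\bP/(\gr\bP)\gen d)_{n+d}$, where $0\leq d\leq n-2$ and $k\geq2$. These factors involve only degrees less than $n$. By Lemma \ref{inv}, the induced map on each factor is a weak equivalence. Hence $L_1C_n(H)\simeq L_1C_n(H')$. Taking $H=R$ and $H'=R/R_n$, and using Lemma \ref{adm}, we obtain (a).

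\medskip
\noindent(b) Return to $\bP=\bP(R)$. The quotient $C_n(\bP)/C^{n+1}$ is filtered by the terms $\Sigma_{0,k}=\SP^k(\cM)_n$. These are discrete, since $\cL$ is free abelian. So
\begin{equation}\label{shift}
F(n,R)/G(n,R)\simeq\pi_1C_n(\bP)=\pi_1C^{n+1}.
\end{equation}
The required complex is the normalization of $C^{n+1}$. Its factors are the $\Sigma_{d,k}$ with $d\geq1$, and their homology is given by (\ref{pi1}) and (\ref{QB}).

Lemma \ref{flat}, with $\Bbbk=\mathbb Q$ and $j=\infty$, now shows that $F(n,R)/G(n,R)$ is a torsion group. This recovers the theorem of Yunus and Gupta.

\medskip
\noindent(c) Put $\Gamma=R/R_n$, and let $H\twoheadrightarrow\Gamma$ be a free presentation, filtered by preimages. Then
$$\Z[H]/I_n(H)=\Z[\Gamma]/I_n(\Gamma)=\Z[R]/I_n(R),$$
so $H$ is $n$-admissible. By the proof of (a), the subfunctor $\Phi_n(H)/G_n(H)$ of $E_n(H)$ is constant, with value $L_1C_n(\Gamma)$. The quotient $H_n/\Phi_n(H)$ embeds in
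$$D(H):=I_1/I_1I_n=I_1(H)\otimes_{\Z[H]}\big(\Z[\Gamma]/I_n(\Gamma)\big).$$
We finish with the argument of \cite{EM}. The two inclusions $H\to H*H$ identify $D(H*H)$ with $D(H)\oplus D(H)$. So an element of $E_n(H)$ whose two images in $E_n(H*H)$ agree lies in $\Phi_n(H)/G_n(H)$. The converse holds because this subfunctor is constant. Hence both the limit of $E_n$ and the equalizer of the two maps are equal to $\Phi_n(H)/G_n(H)$.

Finally, $R\twoheadrightarrow\Gamma$ is one of the presentations. Passing to the filtration by preimages changes only the terms $R_i$ with $i>n$, and this affects neither $\Phi_n$ nor $G_n$. $\Box$

\section{Proof of theorem \ref{gens}}

\noindent(a) For any filtered group $H$, define $T(H)$ as in the statement, with $H_i$ and $G_a(H)$ in place of $R_i$ and $G(a,R)$. Let $Y(H)\subseteq T(H)$ be spanned by the elements $x\otimes y-y\otimes x$, and put $S(H):=T(H)/Y(H)$.

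Since $2j\geq n$, the expression $(x-1)(y-1)\in J_n(H)$ is additive in each of $x,y\in H_j$. It vanishes on the defining relations of $T(H)$, because $G_a(H)-1\subseteq I_1I_a$. So it defines a homomorphism
$$\beta:T(H)\to J_n(H),\qquad\text{with}\quad\beta(x\otimes y-y\otimes x)=\theta([x,y]).$$
Taking $H=R$, we see that $W\subseteq F(n,R)$. Taking $H=\bP$, we obtain a morphism of short exact sequences
$$\begin{array}{ccccc}
Y(\bP)&\hookrightarrow&T(\bP)&\twoheadrightarrow&S(\bP)\\
\downarrow&&\downarrow&&\downarrow\\
E_n(\bP)&\hookrightarrow&J_n(\bP)&\twoheadrightarrow&C_n(\bP).
\end{array}$$

We claim that the right hand arrow is injective, with discrete cokernel. Let $S^m\subseteq S(\bP)$ be spanned by the products $x\cdot y$ with $x\in\bP_a$, $y\in\bP_b$, $a,b\geq j$ and $a+b\geq m$. Then $S^n=S(\bP)$. Also $S^{2n-1}=0$, since $a+b\geq2n-1$ forces $a\geq n$ or $b\geq n$.

Let $m=n+d$. The group $S^m/S^{m+1}$ is a quotient of $\SP^2(\cM_{\geq j})_m$. Let $a+b=m$, and take an element of $(\cM\gen d)_a$. If $a>d$, it is the class of some $x\in G_{a-d}(\bP)\cap\bP_a$. Since $b=n-(a-d)$, we then have $x\cdot y=0$ for all $y\in\bP_b$. If $a\leq d$, then $b\geq n$, and again $x\cdot y=0$. So $S^m/S^{m+1}$ is a quotient of $\SP^2((\bQ_d)_{\geq j})_m$.

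By Lemma \ref{free}(iii), this last group maps injectively to $C^m/C^{m+1}$, as a direct summand of $\Sigma_{d,2}$. Hence it equals $S^m/S^{m+1}$, and $S(\bP)\to C_n(\bP)$ is injective. The cokernel is filtered by the remaining summands of the $\Sigma_{d,k}$. All of these are $j$-light. Indeed, two factors of degree at least $j$ and a third factor would have total degree at least $2j+d+1>n+d$. The claim now follows from Lemma \ref{flat} with $\Bbbk=\Z$.

Thus $\pi_1S(\bP)\simeq\pi_1C_n(\bP)$. By naturality of the connecting homomorphism, every element of $F(n,R)/G(n,R)$ is the image of an element of
$$\ker\big(\pi_0Y(\bP)\to\pi_0T(\bP)\big).$$
Such an element is represented by a sum $\sum(x_i\otimes y_i-y_i\otimes x_i)$ with $x_i,y_i\in\bP^{(0)}_j$, and the image of this sum in $T(R)$ is zero. The corresponding element of $E_n(R)$ is the image of $\prod[x_i,y_i]$, which lies in $W$.

\medskip
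\noindent(b) Take $n=4$ and $j=2$. Then $C^7=0$, and
$$C^6=\SP^2((\bQ_2)_3),\qquad C^5/C^6=(\bQ_1)_2\otimes(\bQ_1)_3.$$
The group $\bQ_1$ is discrete by Lemma \ref{flat}. So $C^5/C^6$ represents the derived tensor product of $K_2$ and $K_3$, and its $\pi_2$ vanishes. Moreover $\pi_0(\bQ_2)_3=A$ and $\pi_1(\bQ_2)_3=B$. By (\ref{shift}), we have an exact sequence
$$0\to\pi_1C^6\to\frac{F(4,R)}{G(4,R)}\to{\sf Tor}(K_2,K_3)\to\SP^2(A).$$
By (\ref{pi1}), $\pi_1C^6$ is an extension of $L_1\SP^2(A)$ by $A\otimes B$. It remains to identify the last arrow.

Write $x^m=sr$ and $y^m=s'r'$, with $s\in\gamma_2(R)$, $r\in R_3$, $s'\in\gamma_3(R)$ and $r'\in R_4$. Lift these six elements to the corresponding subgroups of $\bP^{(0)}$, keeping their names. There are $\xi\in\bP^{(1)}_2$ and $\eta\in\bP^{(1)}_3$ with
$$d_0\xi=x^m(sr)^{-1},\qquad d_0\eta=y^m(s'r')^{-1},\qquad d_1\xi=d_1\eta=1.$$
The chain $\xi\cdot s_0y-\eta\cdot s_0x$ of $S(\bP)$ represents $\tau_m(x,y)$ modulo $C^6$, up to a fixed sign. Its boundary is
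$$(mx-s-r)\cdot y-(my-s'-r')\cdot x=-r\cdot y,$$
because $s\cdot y$, $s'\cdot x$ and $r'\cdot x$ vanish in $S(\bP^{(0)})$. So the last arrow is $\pm\partial$. $\Box$

\section{Proof of theorem \ref{primes}}

All components of $\cL$ are now finitely generated, so Lemma \ref{flat} applies with $\Bbbk=\Z_{(p)}$. Note that $\cL$ is an ideal of the free Lie ring $\gr F$, with quotient $\gr G$. As $F$ is not cyclic, $\cL_t\neq0$ for all $t\geq c$.

\medskip
\noindent(a) Let $\bar\cL\subseteq\gr F$ be the preimage of the $p$-torsion subgroup of $\gr G$. Then $\bar\cL/p\bar\cL$ embeds in $\gr F\otimes\mathbb F_p$. So it is a free Lie algebra, and its second homology vanishes. By the universal coefficient theorem, $\bar\cL_{ab}$ has no $p$-torsion.

Suppose that $\gr G$ has no $p$-torsion in degrees less than $i$. Then $\cL=\bar\cL$ in those degrees. Hence $\cL_{ab}$ embeds in $\bar\cL_{ab}$ in degrees at most $i$, and $j>i$. In particular, $j=\infty$ if $\gr G$ has no $p$-torsion.

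Conversely, let $j=\infty$. By Lemma \ref{flat}, $\cL/p\cL$ is a free Lie algebra. It is infinite-dimensional, so its centre is zero. Suppose that $u\in\gr F$ and $pu\in\cL$. For all $v\in\cL$ we have $[pu,v]=p[u,v]\in p\cL$. Hence $pu\in p\cL$, and $u\in\cL$. So $\gr G$ has no $p$-torsion.

\medskip
\noindent(b) The $\Sigma_{d,k}$ involve only degrees less than $n$. So for $n\leq j$ all their summands are $j$-light, and the Fox quotient vanishes at $p$.

For $n=j+1$, the only summand which is not $j$-light is
$$C^{2n-2}=\Sigma_{j-1,2}=\SP^2((\bQ_{j-1})_j).$$
Locally at $p$, the quotient of $C_n(\bP)$ by this subgroup is discrete, and $(\bQ_{j-1})_j$ is a resolution of $(\cL_{ab})_j$. This gives the second assertion.

Now let $n>j+c$. We write $\bar x$ for the class in $\cL$ of an element $x$. Choose $x\in R_j$ such that $\bar x$ has order $p$ in $\cL_{ab}$. Then
$$x^p=sr,\qquad s\in\gamma_2(R)\cap R_j,\quad r\in R_{j+1},\quad\bar s\in\cL\gen{j-1}.$$
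Since $\bar s=p\bar x$ is a non-zero sum of brackets, $j\geq2c$. As $n-j-1\geq c$, we can write
$$n-j-1=t_1+\cdots+t_l,\qquad l\geq1,\quad c\leq t_i\leq2c-1<j.$$
Choose $a_i\in R_{t_i}$ with $\bar a_i\notin p\cL$, and put
$$y:=[x,a_1,\ldots,a_l],\qquad s':=[s,a_1,\ldots,a_l].$$
Both lie in $R_{n-1}$, and $y^p=s'r'$ with $r'\in R_n$. By (\ref{rule}),
$$s\in\Phi_1(R),\qquad y\in\Phi_{n-j-1}(R),\qquad s'\in\Phi_{n-j}(R).$$
The hypotheses of Lemma \ref{word} therefore hold, with $a=j$ and $b=n-1$. Hence
$$w:=[x,y]^p[r,y]^{-1}[r',x]\in F(n,R).$$
This element lies in $R_{n+j-1}$, and its class in $\cL_{n+j-1}$ is $p[\bar x,\bar y]$.

Let $\cN=\cL\gen{j-1}\otimes\Z_{(p)}$, which is a free Lie algebra by Lemma \ref{flat}. The elements $\bar a_i$ and $\bar s$ lie in $\cN$. None of them lies in $p\cN$; for $\bar s$ this holds because $\bar x\notin\cN$. Non-zero homogeneous elements of different degrees do not commute in the free Lie algebra $\cN/p\cN$. Therefore
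$$p^2[\bar x,\bar y]=[\bar s,[\bar s,\bar a_1,\ldots,\bar a_l]]\notin p\cN,$$
and so $p[\bar x,\bar y]\notin\cN$. By Lemma \ref{detect}, $w$ is non-zero in the localization at $p$ of the torsion group $F(n,R)/G(n,R)$. This proves (b), and the last assertion of the theorem follows from (a) and (b). $\Box$

\section{Proof of theorem \ref{cofinal}}

Put $N=2n-2\geq n$. There is a natural morphism from the sequence (\ref{EJC}) for $N$ to the same sequence for $n$. Under (\ref{iso}), the map
$$F(N,R)/G(N,R)\to F(n,R)/G(n,R)$$
is induced by $C_N(\bP)\to C_n(\bP)$. By (\ref{shift}), every class in $\pi_1C_N(\bP)$ comes from the image of $I_{N+1}=I_{2n-1}$. By Lemma \ref{free}(iv), that image maps to zero in $C_n(\bP)$. Hence $F(2n-2,R)\subseteq G(n,R)$.

For sharpness, put $j=n-1\geq2$, fix a prime $p$, and let $F$ be free on $a_1,a_2,a_3$. By a lemma of Mal'cev (see \cite{Segal}, Chapter 6), there is a power $q$ of $p$ such that every product of $q$th powers in the nilpotent group $F/\gamma_{2j-1}(F)$ is a $p$th power. Put $b_i=a_i^q$, and consider the commutators of length $j$
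$$s=[b_1,b_2,b_1,\ldots,b_1],\qquad s'=[b_1,b_3,b_1,\ldots,b_1].$$
There are $x,y\in F$ with $x^p=sr$ and $y^p=s'r'$, where $r,r'\in\gamma_{2j-1}(F)$. Since $F/\gamma_j(F)$ is torsion-free, $x,y\in\gamma_j(F)$. Let
$$R:=\langle b_1,b_2,b_3,x,y\rangle.$$
Then $s,s'\in\gamma_j(R)$ and $r,r'\in R_{2j-1}$. Lemma \ref{word}, applied with $a=b=j$ and with $2j-1=2n-3$ in place of $n$, gives
$$w:=[x,y]^p[r,y]^{-1}[r',x]\in F(2n-3,R).$$
This element lies in $R_{2j}=R_{n+j-1}$, and its class in $\cL_{2j}$ is $p[\bar x,\bar y]$.

In degrees less than $j$, the ring $\cL$ coincides with the free Lie ring $\cN$ on $\bar b_1,\bar b_2,\bar b_3$. So $\cL_{ab}$ is free abelian in those degrees, and $\cL\gen{j-1}=\cN$. The elements $\bar s$ and $\bar s'$ are linearly independent modulo $p\cN$. Hence $p^2[\bar x,\bar y]=[\bar s,\bar s']\notin p\cN$, and $p[\bar x,\bar y]\notin\cN\otimes\Z_{(p)}$. By Lemma \ref{detect}, $w\notin G(n,R)$. $\Box$

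\medskip
\noindent{\bf Remark.} For $n=4$ and $j=2$, the group $T$ in Theorem \ref{gens} is the quotient of $(R_2)_{ab}\otimes(R_2)_{ab}$ by the images of $R_2\otimes R_4$, $\gamma_2(R)\otimes R_3$ and $\gamma_3(R)\otimes R_2$. The first cubical term in Theorem \ref{main} occurs for $n=5$, where $H_1(\Sigma_{1,3})=L_1\SP^3(K_2)$.

\medskip
\noindent{\bf Remark.} By Theorem \ref{primes}, $F(n,R)=G(n,R)$ for all $n$ in every presentation of finite rank of an orientable surface group, a right-angled Artin group or a pure braid group. If instead $F$ is non-cyclic of finite rank and $F/R$ is a finite group which is not perfect, then the isolator is needed for all large $n$.

\end{document}
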